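\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathpazo,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PIH}{\textsf{PIH}}
\newcommand{\CSP}{\textsf{CSP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Wone}{\textsf{W}[1]}
\newcommand{\mc}{$k$-\textsf{maxcoverage}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\eps}{\varepsilon}
\title{A Lossless Reduction from $k$-Max-Coverage to 2-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Parameterized Inapproximability Hypothesis (\PIH) states that 2-\CSP, parameterized
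by the number of variables, is \Wone-hard to approximate within some constant factor.
Karthik, Lee, and Manurangsi showed that \PIH{} follows from the analogous statement for
\mc. Their randomized Turing reduction turns a gap of $\delta$ into a gap of $\delta^2/4$.

We give a randomized many-one reduction that turns a gap of $\delta$ into a gap of
$\delta-\eps$, for arbitrarily small $\eps>0$. From $n$ sets it produces one 2-\CSP{} with
$\poly(k/\eps)$ variables and constraints of size nearly linear in $n$. With constraints
of size roughly $n^r$, the soundness drops to $(1-\delta)^r+\eps$. The reduction also
handles multi-coverage and unique coverage.

The linear dependence on $\delta$ cannot be beaten without proving \PIH: a gap of
$17\delta$ at nearly linear size would imply the hypothesis. We also give a direct,
deterministic, gap preserving reduction from multicolored to uncolored \mc, which answers
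a question of Karthik, Lee, and Manurangsi.
\end{abstract}

\section{Introduction}

Many \Wone-hard problems remain \Wone-hard to approximate. Examples are $k$-Clique
\cite{Lin21} and $k$-Set Cover \cite{KLM19}, the latter now with a nearly logarithmic
factor \cite{GR26,LZ26}. For 2-\CSP{} parameterized by the number of variables, no such
theorem is known. The \emph{Parameterized Inapproximability Hypothesis} (\PIH)
\cite{LRSZ20} postulates it: for some constant $c>0$, it is \Wone-hard to tell satisfiable
instances from instances of value at most $1-c$.

Guruswami et al.\ \cite{GLRSW24} ruled out \FPT{} algorithms for this gap problem under the
Exponential Time Hypothesis, and Bafna, Karthik, and Minzer \cite{BKM25} obtained nearly
tight running time bounds from the same assumption. That assumption was refuted in a
preprint of October 2026 \cite{Ope26} (see also \cite{KK26}). To our knowledge \PIH{}
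remains open, which adds to the interest of unconditional reductions to gap 2-\CSP.

One of the main consequences of \PIH{} concerns \mc, the problem of choosing $k$ out of $n$
given sets so as to cover as many elements as possible. Under \PIH, the greedy ratio
$1-1/e$ is optimal even in \FPT{} time \cite{Fei98,CGKLL19}. Karthik, Lee, and Manurangsi
\cite{KLM24} proved a converse. They map a \mc{} instance with gap $\delta$ to a list of
2-\CSP{} instances. In the completeness case some member of the list is satisfiable, and in
the soundness case all members have value at most $1-\delta^2/4$. We know of no later
improvement. This leaves a natural question:
\begin{center}
\textit{How much of the gap can a reduction from \mc{} to 2-\CSP{} retain?}
\end{center}
We show that a single instance retains essentially all of it. Call the product of the two
alphabet sizes of a constraint its \emph{size}.

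\begin{theorem}[Informal; see Theorem~\ref{thm:formal}]\label{thm:main}
Fix an integer $r\ge1$ and $\eta>0$. For all $\delta,\eps\in(0,1)$, possibly depending on
$k$, there is a randomized many-one \FPT{} reduction from \mc{} with gap $\delta$ to
distinguishing satisfiable 2-\CSP{} instances from those of value at most
$(1-\delta)^r+\eps$. The output has $\poly(k/\eps)$ variables and constraints of size
$2^{\poly(k/\eps)}n^{r+\eta}$.
\end{theorem}

For $r=1$, the soundness improves from $1-\delta^2/4$ to $1-\delta+\eps$. Parallel
repetition can also lower the soundness of \cite{KLM24}, but every round raises the
exponent of the alphabet size. Even an ideal repetition theorem needs $\Omega(1/\delta^2)$
rounds to bring their bound down to $1/2$, whereas Theorem~\ref{thm:main} gets there with
$r=O(1/\delta)$. The formal statement also covers multicolored instances and objectives
that reward or penalize repeated coverage.

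The proof has three steps. The first shrinks the universe to $\poly(k/\eps)\log n$
elements. It uses the sampling of \cite{KLM24} at a lower rate, which makes it accurate
for every solution (Lemma~\ref{lem:sample}). The second step writes a solution into
$T\approx k/\eps$ \emph{slots}, giving each set a number of slots proportional to its share
of the objective. This replaces the guessing that made the earlier reduction a Turing
reduction. A small circuit checks the shares, and $T$ table lookups check that the slots
contain input sets. If a $\rho$ fraction of the lookups succeed, then the corresponding
sets achieve nearly a $\rho$ fraction of the target (Lemma~\ref{lem:slots}). The third step
is the main tool. It deterministically compiles any system of low-degree equations and
lookups into a 2-\CSP{} that enforces the equations exactly, and whose value is essentially
bounded by the fraction of successful lookups (Lemma~\ref{lem:compile}).

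Several ingredients of the third step are known. Composing a polynomial with an
interpolating curve goes back to \cite{BF90}. Applying one code to all coordinates of long
vectors in parallel is central to \cite{GLRSW24}. A variable that records one codeword
position from every party is in the spirit of \cite{KLM19}. The code we use is the rank
condenser of \cite{FS12,GK16}. Our contribution is the separation of lookups from
equations, together with a decoding argument that loses nothing.

Since the reduction hardly increases the instance size, one may hope to gain in the gap as
well. Our second result explains the obstacle.

\begin{theorem}[Informal; see Theorem~\ref{thm:optformal}]\label{thm:opt}
If the soundness in the case $r=1$ of Theorem~\ref{thm:main} can be improved to
$1-K\delta$ for some constant $K>16$ and all small $\delta$, then \PIH{} holds under
randomized reductions.
\end{theorem}

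Finally, the reduction from $k$-median in \cite{KLM24} ends at \emph{multicolored} \mc,
where one set must be taken from each of $k$ classes. The authors could remove the colors
only by a randomized detour through 2-\CSP, and asked for a direct reduction. We provide
one.

\begin{theorem}[Informal; see Theorem~\ref{thm:colorformal}]\label{thm:color}
There is a deterministic many-one \FPT{} reduction from multicolored \mc{} with gap
$\delta$ to uncolored \mc{} with gap $\delta^2/10$ and parameter at most $2k$.
\end{theorem}

We do not resolve \PIH. Also, Theorem~\ref{thm:main} still uses randomness, although only
in its first step.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. The notation $\poly(\cdot)$ may depend on objects that are
declared fixed.

\paragraph{Coverage problems.} Fix a nonincreasing function
$\psi:\{1,2,\ldots\}\to[0,1]\cap\mathbb{Q}$ with $\psi(1)=1$ such that $\psi(c)$ is
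computable in time $\poly(c)$. Put $\varphi(0)=0$ and $\varphi(c)=c\,\psi(c)$. An instance
of \emph{$\varphi$-coverage} consists of a universe $\U$, an indexed family $\CS$ of
$n\ge2$ subsets of $\U$, and nonempty subfamilies $\CS_1,\ldots,\CS_k$ whose union is
$\CS$. A \emph{selection} $Z=(S_i)_{i\in I}$ consists of distinct members $S_i\in\CS_i$,
for some $I\subseteq[k]$. With $c_Z(u)=|\{i\in I:u\in S_i\}|$, its value is
\begin{equation}\label{eq:value}
f(Z)=\sum_{u\in\U}\varphi(c_Z(u))=\sum_{i\in I}\sum_{u\in S_i}\psi(c_Z(u)).
\end{equation}
We write $\opt$ for the maximum value, without normalization. The problem with \emph{gap
$\delta$} is to distinguish $\opt\ge\tau$ from $\opt\le(1-\delta)\tau$, given a threshold
$\tau$.

For $\psi(c)=1/c$, the value is the size of the union. We then obtain (uncolored) \mc{}
when all $\CS_i$ equal $\CS$, and multicolored \mc{} when the $\CS_i$ partition $\CS$. The
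choice $\varphi(c)=\min(c,j)$ gives $j$-multi-coverage. The choice $\psi(c)=0$ for $c\ge2$
gives unique coverage by at most $k$ sets.

\paragraph{2-\CSP.} An instance $\Pi$ has finitely many variables $v$ with nonempty
alphabets $\Sigma_v$, and a list of unweighted constraints. A constraint on two distinct
variables $v,v'$ is a subset of $\Sigma_v\times\Sigma_{v'}$, and its size is
$|\Sigma_v||\Sigma_{v'}|$. The value $\val(\Pi)$ is the largest fraction of constraints
satisfied by an assignment. The parameter is the number of variables.

\paragraph{Lookup systems.} A \emph{lookup system} $\LL$ of degree $d$ and length $m$
consists of maps $P_0,\ldots,P_T:\F_2^m\to\F_2^m$ and nonempty \emph{tables}
$L_1,\ldots,L_T\subseteq\F_2^m$. Each coordinate of each map is an explicitly given
polynomial of degree at most $d$. We set
\[
\val(\LL)=\max_{x:\,P_0(x)=0}\ \frac{|\{t\in[T]:P_t(x)\in L_t\}|}{T},
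\]
and $\val(\LL)=0$ if $P_0$ has no zero. Thus the equations $P_0(x)=0$ are mandatory, while
lookups may fail.

\paragraph{Concentration.} By Hoeffding's inequality, a sum of $\ell$ independent random
variables in $[0,k]$ deviates from its mean by more than $a\ell$ with probability at most
$2\exp(-2\ell a^2/k^2)$.

\section{Reducing $k$-MaxCoverage to 2-CSP without Loss}

This section proves Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:formal}
Fix $\varphi$ and an integer $r\ge1$. There is a randomized algorithm that takes a
$\varphi$-coverage instance, a rational $\tau\ge1$, and positive integers $1/\eps$ and
$1/\eta$, and outputs one 2-\CSP{} instance $\Pi$. For some $\Lambda=\poly(k/(\eps\eta))$,
the first two properties below always hold, and the last two hold with probability at
least $1-1/n^2$.
\begin{description}
\item[Running Time:] At most $2^{\Lambda}N^{O(r)}$, where $N$ is the input length.
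\item[Size:] $\Pi$ has at most $\Lambda$ variables and at most $\Lambda^2$ constraints,
each of size at most $2^\Lambda n^{r+\eta}$.
\item[Completeness:] If $\opt\ge\tau$, then $\val(\Pi)=1$.
\item[Soundness:] $\val(\Pi)\le(\opt/\tau)^r+\eps$.
\end{description}
\end{theorem}

We state one lemma per step. In each of them, $\theta\le1/4$ is the reciprocal of a
positive integer. The first lemma shrinks the universe while preserving the value of every
selection.

\begin{lemma}\label{lem:sample}
Suppose $\tau\ge1$ and every $S\in\CS$ has fewer than $\tau$ elements. In randomized time
$\poly(N,1/\theta)$ one can compute $\ell=O(k^9\theta^{-4}\log n)$, a set
$S'\subseteq[\ell]$ for each $S\in\CS$, and a number $\tau'>0$ such that, with probability
at least $1-1/n^2$, every selection $Z$ satisfies
\[
\left|\frac{f'(Z)}{\tau'}-\frac{f(Z)}{\tau}\right|\le2\theta .
\]
Here $f'(Z)$ is the value of $Z$ after each $S$ is replaced by $S'$.
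\end{lemma}

The second lemma expresses the objective as a fraction of successful lookups.

\begin{lemma}\label{lem:slots}
Given a $\varphi$-coverage instance with $|\U|=\ell$ and a rational $\tau>0$, one can
compute in deterministic time $\poly(N,1/\theta)$ a lookup system $\LL$ of degree $2$ and
length at most $\poly(k/\theta)(\ell+\log n)$, with $T=k/\theta$ tables of at most $kn$
entries each. If $\opt\ge\tau$, then $\val(\LL)=1$. In all cases,
$\val(\LL)\le\opt/\tau+\theta$.
\end{lemma}

The third lemma converts lookup systems into 2-\CSP{} instances.

\begin{lemma}\label{lem:compile}
Fix $d\ge2$ and $r\ge1$. Let $\LL$ be a lookup system of degree $d$ and length $m$ with $T$
tables of at most $n$ entries each, and let $\kappa$ be a positive integer. One can
deterministically compute a 2-\CSP{} instance $\Pi$ on a complete bipartite graph with at
most $\Lambda=\poly(T\kappa/\theta)$ variables and constraints of size at most
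$2^\Lambda n^r2^{2m/\kappa}$. The running time is polynomial in this size bound and the
input length. If $\val(\LL)=1$, then $\val(\Pi)=1$. In all cases,
$\val(\Pi)\le\val(\LL)^r+\theta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
If some set has at least $\tau$ elements, then $\opt\ge\tau$ and we output a fixed
satisfiable instance. Otherwise let $\theta=\eps/(10r)$. Apply Lemma~\ref{lem:sample}, and
then apply Lemma~\ref{lem:slots} to the new instance with threshold $(1-2\theta)\tau'$.
This gives a lookup system $\LL$ of length $m\le\poly(k/\eps)\log n$. Apply
Lemma~\ref{lem:compile} with $\kappa=\lceil 2m/(\eta\log n)\rceil$. Since
$\kappa\le\poly(k/(\eps\eta))$ and $2^{2m/\kappa}\le n^\eta$, the bounds on time and size
follow.

Assume that the conclusion of Lemma~\ref{lem:sample} holds, and put $\rho=\opt/\tau$. If
$\rho\ge1$, then the new optimum is at least $(1-2\theta)\tau'$, so
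$\val(\Pi)=\val(\LL)=1$. If $\rho<1$, then
\[
\val(\LL)\le\frac{\rho+2\theta}{1-2\theta}+\theta\le\rho+9\theta .
\]
The function $x^r$ is increasing and $r$-Lipschitz on $[0,1]$. Hence
$\val(\Pi)\le\rho^r+9r\theta+\theta\le\rho^r+\eps$.
\end{proof}

\subsection{Step I: Value-Preserving Universe Reduction}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $p$ be the power of two with $\theta/(2k^3\tau)<p\le\theta/(k^3\tau)$, and let
\[
\ell=\left\lceil 2k^8\theta^{-4}\ln\bigl(2n^2(n+1)^k\bigr)\right\rceil,
\qquad \tau'=p\tau\ell .
\]
Draw independent sets $R_1,\ldots,R_\ell\subseteq\U$, each containing every element
independently with probability $p$. Put $S'=\{j\in[\ell]:S\cap R_j\ne\emptyset\}$.

Fix a selection $Z=(S_i)_{i\in I}$ with union $A$, so $|A|\le k\tau$. Then
$f'(Z)=\sum_jY_j$, where the variables
$Y_j=\varphi(|\{i\in I:S_i\cap R_j\neq\emptyset\}|)$ are independent and lie in $[0,k]$. We
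compare $Y_j$ with $Y_j^*=\sum_{u\in R_j}\varphi(c_Z(u))$, whose mean is $pf(Z)$. Let
$X=|R_j\cap A|$. If $X\le1$, then $Y_j=Y_j^*$. If $X\ge2$, then both lie in $[0,kX]$. In
either case $|Y_j-Y_j^*|\le kX(X-1)$, and so
\[
|\E Y_j-pf(Z)|\le kp^2|A|^2\le k^3p^2\tau^2\le\theta p\tau .
\]
By Hoeffding's inequality, $f'(Z)$ is within $\theta p\tau\ell$ of its mean except with
probability
\[
2\exp(-2\ell\theta^2p^2\tau^2/k^2)\le2\exp(-\ell\theta^4/(2k^8))\le n^{-2}(n+1)^{-k}.
\]
When it is, $|f'(Z)-p\ell f(Z)|\le2\theta\tau'$. Divide by $\tau'$ and take a union bound
over the at most $(n+1)^k$ selections.
\end{proof}

\subsection{Step II: Small-Universe Coverage $\Rightarrow$ Lookup System}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
Give the members of $\CS$ distinct names of $\lceil\log n\rceil$ bits. A \emph{record} is a
bit string that encodes an index, a name, and the incidence vector of a subset of $\U$. It
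is \emph{genuine} if it equals $(i,\mathrm{name}(S),S)$ for some $i\in[k]$ and
$S\in\CS_i$. Each of the $T$ tables is the list of all genuine records.

Consider a circuit that reads $T$ records, one per slot, and checks two conditions.
\begin{enumerate}
\item[(a)] All indices lie in $[k]$. Records with equal indices are identical, and records
with different indices have different names.
\item[(b)] Let $I$ be the set of indices that occur. Suppose that $i\in I$ occurs in
$\nu_i$ slots, with subset $A_i$, and let $c(u)=|\{i\in I:u\in A_i\}|$. Then every
$i\in I$ satisfies
\[
\sigma_i:=\sum_{u\in A_i}\psi(c(u))\ \ge\ (\nu_i-1)\,\frac{\tau}{T}.
\]
\end{enumerate}
Condition (a) takes $\poly(T)(\ell+\log n)$ gates. For (b), let $Q$ be a common denominator
of $\psi(1),\ldots,\psi(k)$ with $\poly(k)$ bits. Each of the $\ell$ potential summands of
$Q\sigma_i$ is computed by $\poly(T)$ gates, and a balanced tree of adders sums them with
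$\poly(k)\ell$ gates. The sum is compared with one of $T$ hardwired integers, which we may
cap at $Q\ell+1$. So the whole circuit has $\poly(T)(\ell+\log n)$ gates of fan-in at most
two.

Introduce one variable for each input bit and each gate. Let $P_0$ consist of the equation
of each gate, which has degree at most two, and the equation stating that the output is
$1$. Let $P_t$ return the record in slot $t$. Pad with dummy variables and zero coordinates
to a common length $m$.

\paragraph{Completeness.} Let $Z=(S_i)_{i\in I^*}$ have value at least $\tau$, and put
$\sigma_i^*=\sum_{u\in S_i}\psi(c_Z(u))$. By \eqref{eq:value},
$\sum_{i}(\lfloor\sigma_i^*T/\tau\rfloor+1)\ge T$. Hence there are integers
$0\le\nu_i\le\lfloor\sigma_i^*T/\tau\rfloor+1$ with sum $T$. Write the genuine record
$(i,\mathrm{name}(S_i),S_i)$ into $\nu_i$ slots. Then (a) holds. Omitting the indices with
$\nu_i=0$ can only decrease the counts, and $\psi$ is nonincreasing. Thus
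$\sigma_i\ge\sigma_i^*\ge(\nu_i-1)\tau/T$ whenever $\nu_i\ge1$, and (b) holds. All lookups
succeed.

\paragraph{Soundness.} Take $T$ records that satisfy (a) and (b), and suppose that $J$ slots
contain genuine records. Let $I'\subseteq I$ be the set of their indices. By (a), we have
$J=\sum_{i\in I'}\nu_i$, and these records form a selection $Z$ with $c_Z(u)\le c(u)$ for
all $u$. Therefore
\[
\opt\ge\sum_{i\in I'}\sum_{u\in A_i}\psi(c_Z(u))\ge\sum_{i\in I'}\sigma_i
\ge(J-k)\frac{\tau}{T}.
\]
Rearranging gives $J/T\le\opt/\tau+\theta$.
\end{proof}

\subsection{Step III: Lookup System $\Rightarrow$ 2-CSP}

We need short linear summaries of long vectors, most of which are injective on any given
subspace of low dimension. The following fact is from \cite{FS12,GK16}, and we include its
proof.

\begin{lemma}\label{lem:condense}
Let $\K$ be a field and let $\gamma\in\K^*$ have order at least $e$. Let $W$ be a
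$\K$-linear space of polynomials of degree less than $e$, with $\dim W\le R$. For all but
at most $Re$ elements $\beta\in\K$, the map
\[
E_\beta(p)=\bigl(p(\beta),p(\gamma\beta),\ldots,p(\gamma^{R-1}\beta)\bigr)
\]
is injective on $W$.
\end{lemma}

\begin{proof}
Assume $W\neq0$, and choose a basis of monic polynomials $p_1,\ldots,p_s$ with distinct
degrees $e_1,\ldots,e_s$. The polynomial $\det[p_i(\gamma^{j-1}X)]_{i,j\in[s]}$ has degree
at most $\sum_ie_i\le Re$. Its coefficient of $X^{\sum_i e_i}$ is the Vandermonde
determinant of the distinct elements $\gamma^{e_i}$, so it is nonzero. If $\beta$ is not a
root of this polynomial, then $E_\beta$ is injective on $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compile}]
We first encode the maps $P_t$ by univariate polynomials. Then we define $\Pi$ and analyze
it.

\paragraph{Interpolation.} For a positive integer $b$, let $q(b)$ be the least power of two
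that is at least $2(d+1)b^d/\theta$. Take the least $b$ with $b\ge\kappa d\log q(b)$, and
put $q=q(b)$. Since $\log q(b)=O(\log(2b/\theta))$, both $b$ and $q$ are at most
$\poly(\kappa/\theta)$. Let
\[
\F=\F_q,\qquad h=\lceil m/b\rceil,\qquad D=(d+1)(b^d-1)\le\theta q/2 .
\]
Add dummy variables so that $x=(x_1,\ldots,x_b)$ consists of $b$ blocks of $h$ variables.
Regard all polynomials as polynomials over $\F$, and append to $P_0$ the coordinate
$\zeta^2-\zeta$ for each of the $bh$ variables $\zeta$. Every zero of $P_0$ over $\F$ is now
Boolean. Let $V=\F^{2bh}$. By padding with zeros, we regard blocks, table entries, and
values of the $P_t$ as elements of $V$.

Identify $H=[b]^d$ with a subset of $\F$. Let $\lambda_\alpha(X)$, for $\alpha\in H$, be
the Lagrange polynomials of $H$, which have degree $b^d-1$. Write
$x_\alpha=(x_{\alpha_1},\ldots,x_{\alpha_d})$. Every monomial involves at most $d$ blocks,
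so we can write $P_t(x)=\sum_{\alpha\in H}P_{t,\alpha}(x_\alpha)$ with maps
$P_{t,\alpha}:(\F^h)^d\to V$ of degree at most $d$. Define
\[
Q_t(X,u)=\sum_{\alpha}\lambda_\alpha(X)P_{t,\alpha}(u),\qquad
u_x(X)=\sum_\alpha\lambda_\alpha(X)x_\alpha,\qquad
g_{t,x}(X)=Q_t(X,u_x(X)).
\]
For every $x\in\F^{bh}$, the $V$-valued polynomial $g_{t,x}$ has degree at most $D$.
Moreover $g_{t,x}(\alpha)=P_{t,\alpha}(x_\alpha)$ for $\alpha\in H$, and hence
\begin{equation}\label{eq:sum}
\sum_{\alpha\in H}g_{t,x}(\alpha)=P_t(x).
\end{equation}

\paragraph{Transcripts.} A \emph{transcript} over an $\F$-vector space $V'$ is a tuple
$y=(\xi_1,\ldots,\xi_b,g_0,\ldots,g_T)$. Here $\xi_i\in V'$, each $g_t$ is a $V'$-valued
polynomial of degree at most $D$, and we require $\sum_{\alpha\in H}g_0(\alpha)=0$. A
transcript is specified by $\Delta=b+(T+1)(D+1)$ vectors. For
$v=(a,t_1,\ldots,t_r)\in\F\times[T]^r$, let
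\[
\mathrm{read}_v(y)=\Bigl(\bigl(\textstyle\sum_\alpha\lambda_\alpha(a)\xi_{\alpha_j}\bigr)_{j\in[d]},\
\bigl(g_t(a)\bigr)_{0\le t\le T},\
\bigl(\textstyle\sum_\alpha g_{t_j}(\alpha)\bigr)_{j\in[r]}\Bigr).
\]
This is a list of $d+T+1+r$ vectors. An $\F$-linear map $G:V'\to V''$, applied to each
vector and each coefficient, sends transcripts to transcripts. It satisfies
\begin{equation}\label{eq:commute}
\mathrm{read}_v(G(y))=G(\mathrm{read}_v(y)).
\end{equation}

\paragraph{The instance.} Set
\[
R=qT^r(d+T+1+r),\quad e=2\kappa R\Delta\log q,\quad B=2Re/\theta,\quad
w=\lceil2bh/e\rceil+\lceil\log B\rceil+1 .
\]
Let $\K$ be the extension of $\F$ of degree $w$, and let $\gamma$ generate $\K^*$. Then
$|\K|\ge2B$, so $\gamma$ has order at least $e$. Since $we\ge2bh$, we can fix an
$\F$-linear embedding of $V$ into the polynomials over $\K$ of degree less than $e$. The
maps of Lemma~\ref{lem:condense} thereby become $\F$-linear maps $E_\beta:V\to\K^R$. The
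instance $\Pi$ is as follows.
\begin{itemize}
\item There is a left variable for each $v=(a,t_1,\ldots,t_r)\in\F\times[T]^r$. Its labels
are the tuples $(u,z_1,\ldots,z_r)\in(\F^h)^d\times L_{t_1}\times\cdots\times L_{t_r}$.
Such a label determines the list of vectors in $V$
\[
\mathrm{claim}_v=\bigl((u_j)_{j\in[d]},\ (Q_t(a,u))_{0\le t\le T},\ (z_j)_{j\in[r]}\bigr).
\]
\item There is a right variable for each of $B$ fixed distinct elements $\beta\in\K$. Its
labels are the transcripts $y_\beta$ over $\K^R$.
\item For each pair $(v,\beta)$ there is a constraint, which requires
$E_\beta(\mathrm{claim}_v)=\mathrm{read}_v(y_\beta)$.
\end{itemize}
There are $qT^r+B\le\poly(T\kappa/\theta)$ variables. By the choice of $b$, a left alphabet
has size at most $n^rq^{dh}\le n^rq^d2^{m/\kappa}$. The logarithm of the size of a right
alphabet is at most
\[
wR\Delta\log q=\frac{we}{2\kappa}\le\frac{bh}{\kappa}+\poly(T\kappa/\theta)
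\le\frac m\kappa+\poly(T\kappa/\theta).
\]
This proves the size bound. The fields, the generator, and the constraints can all be found
by exhaustive enumeration within the stated time.

\paragraph{Completeness.} Suppose $P_0(x)=0$ and $P_t(x)\in L_t$ for all $t\in[T]$. By
\eqref{eq:sum}, the tuple $y=(x_1,\ldots,x_b,g_{0,x},\ldots,g_{T,x})$ is a transcript over
$V$. Label $v=(a,t_1,\ldots,t_r)$ by $(u_x(a),P_{t_1}(x),\ldots,P_{t_r}(x))$, so that
$\mathrm{claim}_v=\mathrm{read}_v(y)$. Label $\beta$ by $E_\beta(y)$. By
\eqref{eq:commute}, every constraint is satisfied.

\paragraph{Soundness.} Fix any assignment. The claims of all left variables together contain
at most $R$ vectors. Let $W\subseteq V$ be their $\F$-span. Call $\beta$ \emph{good} if
$E_\beta$ is injective on $W$. Applying Lemma~\ref{lem:condense} to the $\K$-span of $W$
shows that at most $Re=\theta B/2$ right variables are not good. It therefore suffices to
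prove that, for each good $\beta$, the set $A$ of left variables whose constraint with
$\beta$ is satisfied has density at most $\val(\LL)^r+\theta/2$.

Since $\beta$ is good, there is an $\F$-linear map $G:\K^R\to V$ such that $G\circ E_\beta$
is the identity on $W$. Let $y=G(y_\beta)=(\xi_1,\ldots,\xi_b,g_0,\ldots,g_T)$, which is a
transcript over $V$. Applying $G$ to the satisfied constraints and using \eqref{eq:commute}
gives
\begin{equation}\label{eq:exact}
\mathrm{claim}_v=\mathrm{read}_v(y)\qquad\text{for all }v\in A .
\end{equation}
If at most $D$ elements $a\in\F$ occur as first coordinates in $A$, then $A$ has density at
most $D/q\le\theta/2$ and we are done. So assume that more than $D$ occur.

Let $x_i$ consist of the first $h$ coordinates of $\xi_i$, and let $x=(x_1,\ldots,x_b)$.
Consider $v=(a,t_1,\ldots,t_r)\in A$ with label $(u,z_1,\ldots,z_r)$. The first part of
\eqref{eq:exact} gives $u=u_x(a)$. The second part then gives
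$g_t(a)=Q_t(a,u_x(a))=g_{t,x}(a)$ for all $t$. Thus $g_t$ and $g_{t,x}$ agree at more than
$D$ points, and are equal. By \eqref{eq:sum},
\[
P_t(x)=\sum_{\alpha\in H}g_t(\alpha)\qquad\text{for }0\le t\le T .
\]
In particular $P_0(x)=0$, so $x$ is Boolean and the set $J=\{t\in[T]:P_t(x)\in L_t\}$ has
size at most $\val(\LL)T$. The third part of \eqref{eq:exact} gives
$P_{t_j}(x)=z_j\in L_{t_j}$ for every $v\in A$ and $j\in[r]$. Hence
$A\subseteq\F\times J^r$, and $A$ has density at most $\val(\LL)^r$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:compile} also applies to $k$-Set Packing with $n$ sets and a universe of
size $g(k)\log n$, for computable $g$. Use $k$ slots, tables that list the named input
sets, and a circuit that checks distinctness of names and pairwise disjointness. The value
of this lookup system is $1$ if a packing of size $k$ exists, and it never exceeds the
maximum packing size divided by $k$. So \Wone-hardness of approximating this problem within
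a constant factor would imply \PIH, by a deterministic reduction. With a universe of
polynomial size, the problem is equivalent to $k$-Clique, and such hardness is known
\cite{Lin21}.
\end{remark}

\section{A Larger Gap Would Prove PIH}

We call a randomized algorithm a \emph{$K$-reduction} if the following holds for some
rational $\delta_0>0$ and some computable function $F$. Its input is an uncolored \mc{}
instance with $n$ sets, and rationals $\delta\in(0,\delta_0]$ and $\eta\in(0,1]$. Write
$F=F(k,\delta,\eta)$. In time $F\cdot(n+|\U|)^{O(1)}$, it outputs a 2-\CSP{} instance with
at most $F$ constraints, each of size at most $Fn^{1+\eta}$. With probability at least
$1-1/n^2$, the output is satisfiable if $\opt=|\U|$, and has value at most $1-K\delta$ if
$\opt\le(1-\delta)|\U|$. Theorem~\ref{thm:formal} provides a $K$-reduction for every $K<1$.

\begin{theorem}\label{thm:optformal}
If a $K$-reduction exists for some $K>16$, then \PIH{} holds under randomized many-one
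\FPT{} reductions.
\end{theorem}

The proof alternates the $K$-reduction with a reduction in the opposite direction, in the
manner of Dinur's gap amplification \cite{Din07}. The latter reduction is a two-part
version of Feige's partition gadget \cite{Fei98}. We combine it with an observation from
\cite{KLM24}, that private elements can enforce colors among sets of equal size.

\begin{lemma}\label{lem:back}
Let $\Pi$ be a 2-\CSP{} instance with $\mu$ constraints, each of size at most $s$. In time
$\poly(\mu!\cdot s)$ one can construct an uncolored \mc{} instance with $k=\mu$ and at most
$\mu s+1$ sets, such that $\val(\Pi)=1$ implies $\opt=|\U|$, and $\val(\Pi)\le1-\gamma$
implies $\opt\le(1-\gamma/16)|\U|$.
\end{lemma}

\begin{proof}
If some constraint has no satisfying pair, output two empty sets over a nonempty universe.
Otherwise discard isolated variables, and identify the labels of each variable with
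distinct vectors in $\F_2^{\lceil\log s\rceil}$. Let $\mathcal G$ be the set of affine
functions from this space to $\F_2$, so $|\mathcal G|\le4s$. Let $d_v$ be the number of
constraints on $v$.

For each variable $v$, each ordered pair $(c,c')$ of constraints on $v$ (possibly equal),
and each $g\in\mathcal G$, create an element $(v,c,c',g)$ of weight $1/(d_v|\mathcal G|)$.
For each constraint, create a private element of weight $2$. The total weight is $4\mu$.
Multiplying the weights by $\mu!\,|\mathcal G|$ and duplicating elements makes the instance
unweighted.

For each constraint $c$ and each pair $\sigma$ that satisfies it, create a set
$S_{c,\sigma}$ containing the private element of $c$. For both variables $v$ of $c$ and all
$c'$ on $v$, it also contains $(v,c,c',g)$ if $g(\sigma_v)=0$, and $(v,c',c,g)$ if
$g(\sigma_v)=1$. These non-private elements have total weight $2$.

Some optimal solution has exactly one set per constraint. Indeed, suppose that $c$ has
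none. We can add a set of $c$ if fewer than $\mu$ sets are chosen. Otherwise we can
exchange a set of a repeated constraint for a set of $c$, which loses at most $2$ and gains
at least $2$.

Consider then a solution $(S_{c,\sigma^c})_c$. The element $(v,c,c',g)$ is uncovered exactly
when $g(\sigma^c_v)=1$ and $g(\sigma^{c'}_v)=0$. This never happens if
$\sigma^c_v=\sigma^{c'}_v$, and it happens for a quarter of all $g$ otherwise. In
particular, a satisfying assignment yields a full cover. In general, assign to $v$ a most
frequent value among the $\sigma^c_v$, and let $M_v$ be its frequency. At least
$d_v(d_v-M_v)$ ordered pairs disagree at $v$, so the uncovered weight is at least
$\frac14\sum_v(d_v-M_v)$. Our assignment violates at most $\sum_v(d_v-M_v)$ constraints. If
$\val(\Pi)\le1-\gamma$, the uncovered weight is therefore at least $\gamma\mu/4$, out of
$4\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optformal}]
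We may take $K$ rational. Write a $k$-Clique instance on $N$ vertices as a 2-\CSP{} with
$\binom k2$ constraints of size $s_0=N^2$. Its value is $1$ if there is a clique, and at
most $1-\gamma_0$ otherwise, where $\gamma_0=1/\binom k2$. Put $\gamma_j=(K/16)^j\gamma_0$.
Let $J=O(\log k)$ be the least index with $\gamma_J>16\delta_0$. If $J=0$, output this
instance.

Otherwise perform rounds $j=0,\ldots,J-1$. In round $j$, apply Lemma~\ref{lem:back},
duplicate sets until there are at least $3J$ of them, and apply the $K$-reduction with
$\delta=\gamma_j/16$ and $\eta=1/J$. With probability at least $8/9$, no round errs. In
that case satisfiability is preserved, and in the soundness case the gap grows from
$\gamma_j$ to $\gamma_{j+1}$. The final instance then has value $1$ or at most
$1-16\delta_0$.

By induction, the number of constraints is always bounded by a computable function of $k$.
The same bound, doubled, applies to the number of non-isolated variables. The maximum
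constraint sizes satisfy $s_{j+1}\le F'(k)s_j^{1+1/J}$ for a computable $F'$. Since
$(1+1/J)^J<3$, every $s_j$ is at most $F''(k)N^6$ for a computable $F''$. Each round takes
\FPT{} time with the same exponent, so the whole procedure is an \FPT{} reduction.
\end{proof}

\section{Reducing Multicolored to Uncolored $k$-MaxCoverage}

In this section, we prove the formal version of Theorem~\ref{thm:color}.

\begin{theorem}\label{thm:colorformal}
There is a deterministic algorithm that takes a multicolored \mc{} instance and rationals
$\tau>0$ and $\delta\in(0,1)$, and outputs an uncolored instance with optimum $\opt'$ and a
threshold $\tau'>0$, such that the following holds.
\begin{description}
\item[Running Time:] Polynomial in the input length, times a computable function of $k$ and
$\delta$.
\item[Size:] The new instance has parameter at most $2k$ and at most $2kn$ sets.
\item[Completeness:] If $\opt\ge\tau$, then $\opt'\ge\tau'$.
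\item[Soundness:] If $\opt\le(1-\delta)\tau$, then $\opt'\le(1-\delta^2/10)\tau'$.
\end{description}
\end{theorem}

Private elements enforce the colors only if they outweigh the sets, and heavy private
elements dilute the gap. We first discount the elements covered by a greedy solution, so
that the largest sets of the $k$ colors have small total weight. We then split each color
into slots, so that one weight suffices for all private elements.

\begin{proof}
Let $\beta=\delta/2$ and $w_0\equiv1$. For $i=1,\ldots,k$, choose $B_i\in\CS_i$ of maximum
$w_{i-1}$-weight, and call this weight $s_i$. Obtain $w_i$ from $w_{i-1}$ by multiplying
the weights in $B_i$ by $1-\beta$. Put $w=w_k$. Every $S\in\CS_i$ has $w(S)\le s_i$.

For the analysis, let $\mathcal B$ keep each $B_i$ independently with probability $\beta$.
Then $w(u)$ is the probability that $\mathcal B$ misses $u$. The expected number of
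elements covered by $\mathcal B$ is
\[
z=\sum_{u\in\U}(1-w(u))=\beta\sum_is_i ,
\]
and $z\le\opt$ because $\mathcal B$ is a selection. If $z\ge\tau$, we output a fixed
yes-instance. If $z=0$, then all sets are empty and we output a fixed no-instance. So
assume $0<z<\tau$.

Let $M$ be the maximum of $w(S_1\cup\cdots\cup S_k)$ over all $S_i\in\CS_i$. We claim that
\begin{equation}\label{eq:baseline}
\opt\le z+M\le\frac{\opt}{1-\beta}.
\end{equation}
For $A=S_1\cup\cdots\cup S_k$, the quantity $z+w(A)$ is the expected size of
$A\cup\bigcup\mathcal B$. This gives the first inequality. For the second, replace $S_i$ by
$B_i$ whenever $B_i$ is kept. The result is a selection. It covers each element of $A$ with
probability at least $1-\beta$, and it covers an element outside $A$ exactly when
$\mathcal B$ does. Its expected value is thus at least $(1-\beta)(z+w(A))$.

Now let $\sigma=\frac1k\sum_is_i$ and $m_i=\max(1,\lceil s_i/\sigma\rceil)$. The new
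parameter is $k'=\sum_im_i\le2k$. Put $\Omega=[m_1]\times\cdots\times[m_k]$, so
$|\Omega|\le4^k$. The new universe consists of $\U\times\Omega$, where $(u,a)$ has weight
$w(u)/|\Omega|$, and a private element $p_{i,j}$ of weight $\sigma$ for each \emph{slot}
$(i,j)$ with $j\in[m_i]$. For each slot $(i,j)$ and each $S\in\CS_i$, create the set
\[
\{p_{i,j}\}\cup\{(u,a):u\in S,\ a_i=j\}.
\]
Its non-private weight is $w(S)/m_i\le\sigma$. By the exchange argument of
Lemma~\ref{lem:back}, some optimal solution has exactly one set per slot. For each
$a\in\Omega$, the sets in the slots $(i,a_i)$ come from one set of each color. The solution
therefore covers weight at most $M/|\Omega|$ in $\U\times\{a\}$. Using the same maximizing
set in all slots of a color attains this bound for every $a$. Hence $\opt'=k'\sigma+M$. We
set $\tau'=k'\sigma+\tau-z$.

\paragraph{Completeness.} If $\opt\ge\tau$, then \eqref{eq:baseline} gives
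$\opt'\ge\tau'$.

\paragraph{Soundness.} If $\opt\le(1-\delta)\tau$, then \eqref{eq:baseline} gives
$z+M\le(1-\delta/2)\tau$, and so $\opt'\le\tau'-\delta\tau/2$. Also
$k'\sigma\le2z/\beta<4\tau/\delta$, which implies $\tau'\le5\tau/\delta$. Therefore
$\opt'\le(1-\delta^2/10)\tau'$.

Finally, all weights have a common denominator bounded by a computable function of $k$ and
$\delta$, and the total weight is at most $(2k+1)|\U|$. Scaling the weights and $\tau'$,
and duplicating elements, gives an unweighted instance within the stated time.
\end{proof}

\begin{thebibliography}{CGKLL19}\small
\bibitem[BF90]{BF90} D.~Beaver and J.~Feigenbaum. Hiding instances in multioracle queries.
STACS 1990.
\bibitem[BKM25]{BKM25} M.~Bafna, Karthik C.~S., and D.~Minzer. Near optimal constant
inapproximability under ETH for fundamental problems in parameterized complexity. STOC 2025.
\bibitem[CGKLL19]{CGKLL19} V.~Cohen-Addad, A.~Gupta, A.~Kumar, E.~Lee, and J.~Li. Tight FPT
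approximations for $k$-median and $k$-means. ICALP 2019.
\bibitem[Din07]{Din07} I.~Dinur. The PCP theorem by gap amplification. J.~ACM, 2007.
\bibitem[Fei98]{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover.
J.~ACM, 1998.
\bibitem[FS12]{FS12} M.~Forbes and A.~Shpilka. On identity testing of tensors, low-rank
recovery and compressed sensing. STOC 2012.
\bibitem[GK16]{GK16} V.~Guruswami and S.~Kopparty. Explicit subspace designs.
Combinatorica, 2016.
\bibitem[GLRSW24]{GLRSW24} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized
inapproximability hypothesis under exponential time hypothesis. STOC 2024.
\bibitem[GR26]{GR26} V.~Guruswami and X.~Ren. Almost optimal FPT inapproximability for
$k$-SetCover. arXiv:2609.19685, 2026.
\bibitem[KK26]{KK26} T.~Koana and S.~Kumabe. On problems exactly as hard as FPT = W[1].
arXiv:2612.10657, 2026.
\bibitem[KLM19]{KLM19} Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi. On the
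parameterized complexity of approximating dominating set. J.~ACM, 2019.
\bibitem[KLM24]{KLM24} Karthik C.~S., E.~Lee, and P.~Manurangsi. On equivalence of
parameterized inapproximability of $k$-median, $k$-max-coverage, and 2-CSP.
arXiv:2407.08917, 2024.
\bibitem[Lin21]{Lin21} B.~Lin. Constant approximating $k$-clique is W[1]-hard. STOC 2021.
\bibitem[LRSZ20]{LRSZ20} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi.
Parameterized complexity and approximability of directed odd cycle transversal. SODA 2020.
\bibitem[LZ26]{LZ26} B.~Lin and X.~Zheng. Near-logarithmic inapproximability of
parameterized set cover. arXiv:2609.19623, 2026.
\bibitem[Ope26]{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint,
\url{github.com/openai/math}, October 2026.
\end{thebibliography}
\end{document}
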